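\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title[Global uniqueness of CCE metrics]{On Global Uniqueness of Conformally Compact Einstein Metrics with Homogeneous Conformal Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homogeneous metric on $\Sph^n$, $n\geq3$, however far from the round one, is the conformal infinity of at most one non-positively curved conformally compact Einstein (CCE) manifold. For a generalized Berger metric on $\Sph^3$, every contractible filling which is nondegenerate or $\SU(2)$-invariant is Hitchin's metric. We also show that a four-dimensional CCE manifold is negatively curved as soon as the Yamabe constant of its conformal infinity satisfies $(Y/Y(\Sph^3))^{3/2}\geq0.987$. It follows that a generalized Berger metric whose eigenvalues differ by a factor of at most $6/5$ has exactly one CCE filling, with no assumption on curvature, symmetry or topology.
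\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the uniqueness of conformally compact Einstein (CCE) manifolds $(M^{n+1},g)$ (see Definition \ref{defn_CCE}) with conformal infinity $(\Sph^n,[\hat g])$, where $\hat g$ is a homogeneous metric and $n\geq3$. We call $(M,g)$ a filling of $\hat g$.

The only filling of the round sphere is the hyperbolic space, see \cite{Q,DJ,LQS}. Graham and Lee \cite{GL} constructed fillings of all nearby metrics. Chang, Ge, Jin and Qing \cite{CGQ,CGJQ} proved by compactness arguments that these are unique in a neighborhood of the round metric, whose size is not specified; see also \cite{CG}. Existence on the $4$-ball for conformal classes of positive Yamabe type has recently been obtained in \cite{Loren,MWYZ}, by methods which do not give uniqueness. For a generalized Berger metric
\begin{align}\label{eqn_Berger}
\hat g=\lambda_1\sigma_1^2+\lambda_2\sigma_2^2+\lambda_3\sigma_3^2
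\end{align}
on $\Sph^3=\SU(2)$, where the $\sigma_i$ form a left-invariant orthonormal coframe of the unit sphere, Hitchin \cite{Hitchin} constructed an $\SU(2)$-invariant half conformally flat filling on the ball for all $\lambda_i>0$. The case $\lambda_2=\lambda_3$ is due to Pedersen \cite{Pedersen}. Invariant fillings in higher dimensions are constructed in \cite{Matsumoto,Chi}.

G. Li \cite{Li1,Li2,Li3} studied uniqueness among non-positively curved fillings. He proved it for Berger metrics with $\frac14<\frac{\lambda_1}{\lambda_2}<4$ in \cite{Li1}. Theorem 1.1 of \cite{Li2} treats three distinct $\lambda_i$ whose ratios exceed a constant $\eta_0$, and the value obtained there is $\eta_0=1-3\times10^{-8}$. The same paper covers the $\SU(k+1)$-invariant metrics with parameter in $(\frac1{n+1},n+1)$. In \cite{Li3} he treats the $\Sp(k+1)$-invariant metrics close to the round one, and extends the method to $\Spin(9)$. Our first result removes all restrictions on the parameters.

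\begin{thm}\label{thm_all}
Let $\hat g$ be any homogeneous metric on $\Sph^n$, $n\geq3$. Up to isometry, there is at most one non-positively curved CCE manifold with conformal infinity $(\Sph^n,[\hat g])$.
\end{thm}

For $n=3$ the curvature assumption can be weakened as well.

\begin{thm}\label{thm_Hitchin}
Let $\hat g$ be any metric of the form \eqref{eqn_Berger}, and let $(M^4,g)$ be a contractible CCE manifold with conformal infinity $(\Sph^3,[\hat g])$. Assume that $g$ is nondegenerate, or that the action of $\SU(2)$ extends to $(M,g)$. Then $(M,g)$ is isometric to Hitchin's filling. In particular, every non-positively curved filling of $\hat g$ is Hitchin's.
\end{thm}

Hitchin's metrics are nondegenerate because they are half conformally flat \cite{BR}. So each of the two hypotheses characterizes them, including those which have positive sectional curvature somewhere.

With no assumption on the filling, Theorem 1.2 of \cite{Li2} gives uniqueness in an unspecified neighborhood of the round metric. We obtain an explicit range.

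\begin{thm}\label{thm_free}
Let $\hat g$ be of the form \eqref{eqn_Berger} with $\max_i\lambda_i\leq\frac65\min_i\lambda_i$. Then, up to isometry, Hitchin's filling is the only CCE manifold with conformal infinity $(\Sph^3,[\hat g])$.
\end{thm}

This rests on an effective form, in dimension four, of the pinching theorem of Li, Qing and Shi \cite[Theorem 1.6]{LQS}. It requires no symmetry. Here $Y$ is the Yamabe constant and $Y(\Sph^3)=6(2\pi^2)^{2/3}$.

\begin{thm}\label{thm_pinch}
Let $(M^4,g)$ be a CCE manifold such that
\[
Y(\partial M,[\hat g])\geq(0.987)^{2/3}\,Y(\Sph^3).
\]
Then all sectional curvatures of $g$ lie in $(-2,0)$.
\end{thm}

Theorem \ref{thm_free} cannot hold for all $\lambda_i$, since Berger spheres with short fibers also bound the AdS Taub-bolt metrics \cite{HHP}, which are not on the ball. The best statement one could hope for is that Hitchin's metric is the only filling on the ball for all $\lambda_i$. We do not prove this. Our results show that a counterexample must be degenerate, must break the symmetry, and must have $\max\lambda_i>\frac65\min\lambda_i$. Symmetry breaking does occur for other CCE manifolds, see \cite{Delay}.

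In Section \ref{sect_prelim} we extend the symmetry to the filling, following \cite{Wang,Li1}. In Section \ref{sect_three} we show that a fixed point of $\SU(2)$ forces half of the Weyl tensor to vanish, which gives Theorem \ref{thm_Hitchin}. In Section \ref{sect_high} we prove Theorem \ref{thm_all}. There we parametrize the orbits by their volume, and use a Hardy inequality to show that each of two fillings would have larger action than the other. In Section \ref{sect_pinch} we refine the volume inequality of \cite{DJ,LQS} and combine it with the Gauss--Bonnet--Chern formula on geodesic balls to prove Theorems \ref{thm_pinch} and \ref{thm_free}.

\section{Preliminaries}\label{sect_prelim}

\begin{defn}\label{defn_CCE}
Let $M$ be the interior of a compact connected manifold $\overline M^{n+1}$ with boundary. A metric $g$ on $M$ is CCE if $Ric_g=-ng$ and $x^2g$ extends to a $C^2$ metric on $\overline M$, for a defining function $x$ of $\partial M$. The conformal class of the induced metric on $\partial M$ is the conformal infinity, and we assume that it contains a smooth metric $\hat g$. We call $g$ nondegenerate if $\Delta_L+2n$ has no $L^2$ kernel on trace-free symmetric $2$-tensors, where $\Delta_L$ is the Lichnerowicz Laplacian.
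\end{defn}

By the classification in \cite{Ziller}, a homogeneous metric on $\Sph^n$ is round, or is invariant under a transitive action of $G=\SU(k+1)$, $\Sp(k+1)$ or $\Spin(9)$. The round case is known, so from now on $n$ is odd and $G$ is one of these simply connected groups.

\begin{thm}[\cite{CDLS,FG,Biquard}]\label{thm_expansion}
For each smooth $\hat g$ in the conformal infinity there is a collar of $\partial M$ on which $g=x^{-2}(dx^2+g_x)$, where $g_x$ is smooth up to $x=0$ and
\[
g_x=\hat g+x^2g^{(2)}+\dots+x^{n-1}g^{(n-1)}+x^ng^{(n)}+\cdots.
\]
Below order $n$ only even powers occur, and their coefficients are natural tensors of $\hat g$. For $n=3$, $\tr_{\hat g}g^{(2)}=-\frac14R_{\hat g}$. Two CCE metrics with the same $\hat g$ and $g^{(n)}$ have the same $g_x$ for small $x$.
\end{thm}

A non-positively curved filling of $\Sph^n$ is nondegenerate, see \cite[Theorem A]{Lee}. It is also contractible. Indeed, its universal cover is diffeomorphic to $\mathbb R^{n+1}$, which has one end, while each lift of the simply connected collar is a separate end. So the cover is trivial.

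We say that the action of $G$ \emph{extends} if it is the restriction of an action on $\overline M$ by $C^1$ diffeomorphisms which are isometries of $g$. For non-positive curvature the next lemma is due to Wang \cite{Wang} and Li \cite{Li1}. We include the proof because our hypothesis is weaker.

\begin{lem}\label{lem_symmetry}
Let $(M,g)$ be a contractible filling of a $G$-invariant metric $\hat g$ on $\Sph^n$.
\begin{enumerate}
\item If $g$ is nondegenerate, the action of $G$ extends.
\item If the action extends, it has a fixed point $p_0$, and $g=dr^2+g_r$ on $M\setminus\{p_0\}=(0,\infty)\times\Sph^n$. Here $r$ is the distance to $p_0$, the metrics $g_r$ are $G$-invariant, and $x$ is a constant multiple of $e^{-r}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Extend a Killing field $V$ of $\hat g$ to the collar independently of $x$, and cut it off. By Theorem \ref{thm_expansion}, $L_Vg$ and its covariant derivatives are $O(x^n)$ in the norm of $g$. The Bianchi operator $\beta=\delta+\frac12d\tr$ satisfies $\beta(L_Zg)=(\nabla^*\nabla+n)Z$. By \cite[Theorem C]{Lee}, $\nabla^*\nabla+n$ is invertible on vector fields in the H\"older spaces with weight $x^a$, $-1<a<n+1$. So there is $Z$, of order $O(x^n)$ together with its covariant derivatives, such that $h=L_{V-Z}\,g$ has $\beta h=0$.

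Since $h$ solves the linearized Einstein equation, $(\Delta_L+2n)h=0$. Also $h=O(x^n)$ lies in $L^2$, and $\tr h=0$ by the maximum principle. Hence $h=0$, and $V-Z$ is a Killing field which is $C^1$ on $\overline M$. A Killing field whose norm tends to zero vanishes, because it lies in the kernel of $\nabla^*\nabla+n$. Therefore $V\mapsto V-Z$ preserves Lie brackets, and it integrates to an action of $G$.

(2) Each $\Phi\in G$ preserves $\hat g$, so $(x\circ\Phi)/x\to1$ at $\partial M$. In the collar,
\[
-\log x(q)=\lim_{\epsilon\to0}\big(-\log\epsilon-d(q,\{x=\epsilon\})\big).
\]
Thus $x$ is $G$-invariant, and its level sets are orbits, identified equivariantly with $\partial M$ by the normal geodesics. The action has cohomogeneity one and $M$ has one end, so $M$ is a vector bundle over a non-principal orbit. This orbit is a closed contractible manifold, hence a point.
\end{proof}

\section{Uniqueness with Generalized Berger Sphere Conformal Infinity}\label{sect_three}

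\begin{lem}\label{lem_selfdual}
Let $\SU(2)$ act isometrically on a connected oriented Einstein $4$-manifold and fix a point $p_0$. Suppose that it acts on $T_{p_0}M$ through the factor of $\Spin(4)$ which rotates $\Lambda^-$, as the standard representation $\mathbb H$. Then $W^-\equiv0$.
\end{lem}
\begin{proof}
Let $S_\pm$ be the spinor spaces at $p_0$. The group acts trivially on $S_+$ and by its defining representation on $S_-$. In spinor notation $W^-$ is a totally symmetric field $\psi_{BCDE}$, and the Bianchi identity reads $\epsilon^{AB}\nabla_{AA'}\psi_{BCDE}=0$.

Suppose $\psi\not\equiv0$. Einstein metrics are real analytic, so there is a least $j\geq0$ such that
\[
T=\nabla_{A_1A_1'}\cdots\nabla_{A_jA_j'}\psi_{BCDE}\big|_{p_0}\neq0.
\]
All lower derivatives vanish at $p_0$, so $T$ is symmetric in the pairs $A_iA_i'$. By the Bianchi identity it is symmetric in $A_j$ and $B$. Hence it is symmetric in all $j+4$ unprimed indices, as in Penrose's exact sets of fields \cite[\S5.10]{PR}. Thus $T$ is an $\SU(2)$-invariant element of $\mathrm{Sym}^{j+4}S_-\otimes S_+^{\otimes j}$. This space is a sum of nontrivial irreducible representations, so $T=0$, a contradiction.
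\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Hitchin}]
By Lemma \ref{lem_symmetry} the action extends and fixes a point $p_0$. The unit sphere of $T_{p_0}M$ is equivariantly diffeomorphic to $\partial M=\SU(2)$. So we may identify $T_{p_0}M$ with $\mathbb H$ as a representation, with $1\in\mathbb H$ pointing to the identity of $\SU(2)$. The orientation for which Lemma \ref{lem_selfdual} gives $W^-=0$ therefore induces an orientation of $\partial M$ which does not depend on the filling.

The equation $W^-=0$ forces $g^{(3)}$ to be a fixed multiple of the Cotton--York tensor of the oriented manifold $(\partial M,\hat g)$, see \cite{LeBrun} and \cite[Chapter 5]{FG}. All of this applies to Hitchin's filling too. By Theorem \ref{thm_expansion} the two metrics agree near infinity. As families of left-invariant metrics they solve the same second order ODE in $\log x$, so they agree until the orbits collapse to a point. Hence they are isometric.
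\end{proof}

\section{Uniqueness with High Dimensional Homogeneous Sphere Conformal Infinity}\label{sect_high}

Let $G$ be $\SU(k+1)$ with $k\geq2$, $\Sp(k+1)$ with $k\geq1$, or $\Spin(9)$. It preserves a Hopf fibration of $\Sph^n$ with fibers of dimension $d$ and base of dimension $m=n-d$, where $(d,m)=(1,2k)$, $(3,4k)$ or $(7,8)$ respectively. A \emph{diagonal} metric is obtained from the unit round metric by scaling the lengths of $d$ orthonormal vertical directions by $a_1,\dots,a_d$, and of the horizontal directions by $a_{d+1}=\dots=a_n=b$. For $d=7$ we require $a_1=\dots=a_7$. By \cite{Ziller}, its scalar curvature is
\begin{align}\label{eqn_scalar}
R=R_F+\frac{m(m+3d-1)}{b^2}-\frac m{b^4}\sum_{i=1}^da_i^2,
\end{align}
where $R_F=0$ for $d=1$, $R_F=42a_1^{-2}$ for $d=7$, and
\[
R_F=\sum_{\text{cyclic}}\Big(\frac4{a_i^2}-\frac{2a_i^2}{a_j^2a_l^2}\Big)\quad\text{for } d=3.
\]

\begin{lem}\label{lem_diagonal}
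The metrics $g_r$ of Lemma \ref{lem_symmetry} are diagonal in a frame independent of $r$, with $a_j(0)=0$ and $a_j'(0)=1$.
\end{lem}
\begin{proof}
For $d=1,7$ every invariant metric is diagonal. For $d=3$ the vertical part of $g_r$ is a symmetric $3\times3$ matrix $\gamma(r)$, on which right multiplication by $\Sp(1)$ acts through $\mathrm{SO}(3)$. By the Codazzi equation the shape operator $A$ of the orbits is divergence free. So $\int\langle A,L_Vg_r\rangle=0$ for each generator $V$ of the right action. This says that $\gamma^{-1}\gamma'$ is orthogonal to all skew matrices, that is, $\gamma$ and $\gamma'$ commute.

Diagonalize both at $r=1$. The Cauchy data are then invariant under the diagonal subgroup of $\mathrm{SO}(3)$. By uniqueness for ODEs the same holds for every $\gamma(r)$, which is therefore diagonal. Finally, $r^{-2}g_r$ converges as $r\to0$ to an invariant metric of constant curvature one, and the standard metric is the only such metric.
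\end{proof}

Put $X_j=\log a_j$ and write $X_j=v+y_j$ with $\sum_{j=1}^ny_j=0$. We regard $R$ as a function of $X$, and use the Euclidean norm on $\mathbb R^n$. A vector $z\in\mathbb R^n$ is \emph{admissible} if it is a difference of two vectors $y$ of diagonal metrics. The mean curvature of the orbits is $H=nv'$. The Einstein equations give
\begin{align}
&H'=n-|X'|^2,\label{eqn_Riccati}\\
&n(n-1)(v')^2-|y'|^2=n(n-1)+R,\label{eqn_Gauss}\\
&\langle(e^{nv}y')',z\rangle=-\tfrac12e^{nv}\,dR(z)\quad\text{for admissible }z.\label{eqn_shape}
\end{align}
If $g$ is non-positively curved, then $a_j''\geq0$. Together with Bishop's inequality this gives
\begin{align}\label{ineq_convex}
X_j'\geq\frac1r,\qquad a_j\geq r,\qquad r\leq e^v\leq\sinh r.
\end{align}

We first bound how far $R$ is from being concave.

\begin{lem}\label{lem_Hessian}
Let $c_1=\frac12$, $c_3=8$ and $c_7=12$. At every diagonal metric and for every admissible $z$,
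\[
\tfrac12\Hess R(z,z)\leq c_d\,|z|^2\big/\min_ja_j^2.
\]
\end{lem}
\begin{proof}
Write $z=(\xi_1,\dots,\xi_d,\beta,\dots,\beta)$, so that $\sum\xi_i=-m\beta$, and let $\alpha=\min a_j^2$. Each term of \eqref{eqn_scalar} has the form $Ce^{2\ell(X)}$ with $\ell$ linear, and contributes $2Ce^{2\ell(X)}\ell(z)^2$. Dropping the negative terms of $R_F$, we see that $R_F$ contributes at most $c_d\sum\xi_i^2/\alpha$.

By the Cauchy--Schwarz inequality, $\sum_i(\xi_i-2\beta)^2\geq(m+2d)^2\beta^2/d$. So the other terms contribute at most
\[
2m\beta^2\Big(\frac{m+3d-1}{b^2}-\frac{\alpha(m+2d)^2}{d\,b^4}\Big)\leq\frac d2\Big(\frac{m+3d-1}{m+2d}\Big)^2\,\frac{m\beta^2}\alpha,
\]
where we maximized over $b$. The coefficient of $m\beta^2/\alpha$ is at most $\frac12$, $3$ and $6$ for $d=1,3,7$ respectively. Since $|z|^2=\sum\xi_i^2+m\beta^2$, the lemma follows.
\end{proof}

\begin{lem}\label{lem_Hardy}
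Let $g$ be non-positively curved. If $z(r)$ is bounded, $C^1$, and $O(e^{-nv})$ at infinity, then
\[
\int_0^\infty|z'|^2e^{nv}dr\geq\int_0^\infty\Big(\frac{n(n-2)}{4r^2}+\frac n4\Big)|z|^2e^{nv}dr.
\]
\end{lem}
\begin{proof}
Let $\omega=H-\frac{n-1}r$. By \eqref{ineq_convex}, $|X'|^2\leq\frac{n-1}{r^2}+\omega^2$, so \eqref{eqn_Riccati} gives $\omega'\geq n-\omega^2$. Since $\omega=\frac1r+O(r)$ near $0$, Riccati comparison gives $\omega\geq\omega_0=\sqrt n\coth(\sqrt n\,r)$.

Put $\vartheta=\frac12(\frac{n-1}r+\omega_0)$, so that $H\geq2\vartheta$. Expanding $\int|z'+\vartheta z|^2e^{nv}dr\geq0$ and integrating by parts proves the inequality with the weight
\[
\vartheta'+H\vartheta-\vartheta^2\geq\vartheta'+\vartheta^2=\frac{(n-1)(n-3)}{4r^2}+\frac{(n-1)\omega_0}{2r}+\frac n2-\frac{\omega_0^2}4.
\]
Now use $\omega_0\geq\frac1r$ and $\omega_0^2\leq n+\frac1{r^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all}]
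The case $n=3$ is contained in Theorem \ref{thm_Hitchin}. Otherwise let $g$ and $\tilde g$ be two non-positively curved fillings of a $G$-invariant metric $\hat g$. Both are diagonal by Lemmas \ref{lem_symmetry} and \ref{lem_diagonal}. For $d=3$ both frames diagonalize $\hat g$, so after a right translation preserving $\hat g$ we may assume that they coincide.

Since $v'>0$, we can use $v\in\mathbb R$ as the parameter for both metrics. A dot denotes $d/dv$, and a prime denotes the derivative in the arclength of the metric in question. Let $z(v)=\tilde y(v)-y(v)$. By Theorem \ref{thm_expansion}, $X-\tilde X=O(x^n)$ at equal values of $x$. So the values of $\log x$ at equal $v$ differ by $O(e^{-nv})$, and
\begin{align}\label{eqn_decay}
z=O(e^{-nv}),\qquad y',\tilde y'\to0\qquad\text{as }v\to+\infty.
\end{align}
As $v\to-\infty$, the functions $z$, $y'$ and $\tilde y'$ are bounded.

Set $U=n(n-1)+R$, $\Gamma=n(n-1)-|\dot y|^2$ and $L=2\sqrt{U\Gamma}$. Up to a constant, $\int e^{nv}L\,dv$ is the Einstein action with the lapse eliminated, as in \cite{BSW}. By \eqref{eqn_Gauss}, $(v')^2\Gamma=U=\sum_{i\neq j}X_i'X_j'>0$. Hence $L=U/v'+v'\Gamma$. For the other solution, the inequality of the arithmetic and geometric means gives $\tilde L\leq\tilde U/v'+v'\tilde\Gamma$, with the same function $v'$. Write $\tilde U-U=dR(z)+B$. Using \eqref{eqn_shape}, we get
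\begin{align}\label{ineq_action}
e^{nv}(\tilde L-L)+2\frac d{dv}\big(e^{nv}\langle y',z\rangle\big)\leq\frac{e^{nv}}{v'}\big(B-|z'|^2\big).
\end{align}

We next estimate $B=\int_0^1(1-t)\Hess R_{X+tz}(z,z)\,dt$. At equal $v$, \eqref{ineq_convex} gives $\sinh\tilde r\geq e^v\geq r$, so
\[
\tilde r^{-2}\leq\sinh^{-2}\tilde r+\tfrac13\leq r^{-2}+\tfrac13.
\]
The radii at $X+tz$ are $a_j^{1-t}\tilde a_j^{\,t}\geq r^{1-t}\tilde r^{\,t}$. Their inverse squares are therefore at most $(1-t)r^{-2}+t\tilde r^{-2}\leq r^{-2}+\frac t3$. Lemma \ref{lem_Hessian} yields
\[
B\leq c_d\Big(\frac1{r^2}+\frac19\Big)|z|^2.
\]
In each case $c_d\leq\frac{n(n-2)}4$ and $\frac{c_d}9<\frac n4$; the tightest case is $n=7$, where the first inequality is $8\leq\frac{35}4$. By Lemma \ref{lem_Hardy}, the integral over $v\in\mathbb R$ of the right side of \eqref{ineq_action} is negative unless $z\equiv0$.

The same holds with $g$ and $\tilde g$ interchanged. Add the two versions of \eqref{ineq_action}. The terms $\tilde L-L$ cancel, and the left side becomes the derivative of $2e^{nv}\langle y'-\tilde y',z\rangle$, which tends to zero at both ends by \eqref{eqn_decay}. Therefore $z\equiv0$. Then $(v')^2=U/\Gamma$ is the same function of $v$ for both metrics, so they are isometric.
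\end{proof}

\section{An Explicit Curvature Estimate and Uniqueness without Curvature Assumptions}\label{sect_pinch}

In this section $(M^4,g)$ is any CCE manifold with $Y=Y(\partial M,[\hat g])>0$, and
\[
\theta=\big(Y/Y(\Sph^3)\big)^{3/2}.
\]
We write $|W|^2=|W^+|^2+|W^-|^2$, where $|W^\pm|^2$ is the sum of the squared eigenvalues of $W^\pm$ on $\Lambda^\pm$.

Fix $p\in M$ and use polar coordinates in $T_pM$. Put $s=\sinh r$ and $c=\cosh r$, and let $\Av$ denote the average over unit directions. Before the first conjugate point, write the volume density as $s^3J$ and the shape operator of the geodesic spheres as $A=(\coth r)\mathrm{Id}+P$. Let $D=-\tr P$. The radial curvature operator is $-\mathrm{Id}+E$. Here $E$ is trace-free and equals $\frac12(W^++W^-)$ under the usual identifications $\partial_r^\perp\cong\Lambda^\pm$, so
\begin{align}\label{ineq_E}
|E|\leq|W|/\sqrt2,\qquad\text{the eigenvalues of $E$ have modulus at most }|W|/\sqrt3.
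\end{align}
The Riccati equation and its trace read
\begin{align}\label{eqn_P}
P'+2(\coth r)P+P^2=-E,\qquad(s^2D)'=s^2|P|^2,\qquad J'=-DJ.
\end{align}
Thus $\mu=s^2D$ is non-negative and non-decreasing, and
\begin{align}\label{eqn_N}
N(r):=\int_0^r|P|^2sc\,dr=\mu\coth r-\log J,\qquad e^{-N}\leq J\leq1.
\end{align}

The inequality of \cite{DJ,LQS} bounds $\theta$ by the volume ratio. The next lemma retains the additional term $\mu$. We treat the cut locus through the weak form of the Laplacian comparison, as is done in \cite{MWYZ}.

\begin{lem}\label{lem_volume}
If $p$ has no conjugate point within distance $R$, then $\theta\leq\Av e^{-N(R)}$.
\end{lem}
\begin{proof}
In this proof $r=d(p,\cdot)$, and we set $J=0$ beyond the cut point in each direction. Let $t=-\log x$ and $u=r-t$ on a small collar $\{t\geq t_0\}$ not containing $p$. There $\nabla^2t\geq(1-Ce^{-2t})(g-dt^2)\geq0$ and $\Delta t=3+\frac14R_{\hat g}e^{-2t}+O(e^{-3t})$.

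Follow a minimizing geodesic from $p$ after its last entry into the collar, and let $\varrho=\langle\nabla r,\nabla t\rangle$. Then $\varrho\geq0$ and $d\varrho/dr\geq(1-Ce^{-2t})(1-\varrho^2)$, so $1-\varrho^2=O(e^{-2t})$. Hence, almost everywhere,
\[
\tfrac12|\nabla u|^2=\langle\nabla r,\nabla u\rangle=-\langle\nabla t,\nabla u\rangle=1-\varrho=O(e^{-2t}).
\]
So $u(t,\cdot)$ is uniformly Lipschitz for $\hat g$ and converges uniformly to a function $u_\infty$.

For a compactly supported Lipschitz function $\psi\geq0$, integration by parts along each geodesic up to its cut point gives $-\int\langle\nabla\psi,\nabla r\rangle\leq\int\psi\tr A$. Take $\psi=\chi(t)e^{-r}$, where $0\leq\chi\leq1$ equals $1$ on $[T,2T]$, vanishes outside $[T-1,2T+1]$, and has $|\chi'|\leq2$. Subtracting the corresponding identity for $t$, we obtain
\begin{align}\label{ineq_weak}
\int\Big(\tfrac12(\chi+\chi')|\nabla u|^2+\chi(\Delta t-3)\Big)e^{-r}dv_g\leq\int\chi(\tr A-3)e^{-r}dv_g.
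\end{align}
Divide by $T$ and let $T\to\infty$. We have $e^{-r}dv_g=e^{-u}e^{2t}dt\,dv_{g_x}$. So the term with $\chi'$ tends to zero, and the remaining integral over the slice at $t$ is at least
\[
\frac14\int_{\partial M}\big(8|de^{-u/2}|^2+R_{\hat g}e^{-u}\big)dv_{\hat g}+o(1)\geq\frac Y4\Big(\int_{\partial M}e^{-3u_\infty}dv_{\hat g}\Big)^{1/3}+o(1).
\]
Computing $\lim T^{-1}\int\chi e^{-3r}dv_g$ in both coordinate systems gives $\int e^{-3u_\infty}dv_{\hat g}=\frac{2\pi^2}8\Av J(\infty)$, which is therefore positive.

On the right of \eqref{ineq_weak}, $s^2(\tr A-3)=3se^{-r}-\mu$ and $se^{-r}\leq\frac12$. Since $r-t$ is bounded, the upper limit of this side is at most $\frac34\cdot2\pi^2\Av\big((1-\frac23\mu)_+J\big)$, evaluated at $r=\infty$. Thus, at $r=\infty$,
\[
\theta^{2/3}(\Av J)^{1/3}\leq\Av\big((1-\tfrac23\mu)_+J\big)\leq\Big(\Av\big((1-\tfrac23\mu)_+^{3/2}J\big)\Big)^{2/3}(\Av J)^{1/3}
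\]
by H\"older's inequality. Hence $\theta\leq\Av(e^{-\mu}J)(\infty)$. In a direction without a cut point, $(e^{-\mu}J)(\infty)=e^{-N(\infty)}\leq e^{-N(R)}$ by \eqref{eqn_N}. The other directions contribute zero.
\end{proof}

From now on we work with the pulled-back metric on a ball $B_R\subset T_pM$ free of conjugate points, so the cut locus plays no further role. Put
\[
I(r)=\frac1{2\pi^2}\int_{B_r}|W|^2dv,\qquad q(r)=\Av(J|P|^2).
\]

\begin{lem}\label{lem_GB}
Suppose that $D\leq6\coth r$, and that the eigenvalues of $P$ are at most $\nu_+(r)\geq0$. Then
\[
I\leq s^{-3}(s^6q)'+\nu_+s^3q+\int_0^rs(4+2s^2)q\,dr.
\]
\end{lem}
\begin{proof}
On an Einstein $4$-manifold, orthogonal planes have equal sectional curvature. So the Gauss--Bonnet--Chern formula with boundary \cite{Chern,Anderson} takes the form
\[
8\pi^2=\int_{B_r}(|W|^2+6)+\int_{\partial B_r}\mathcal T,\qquad\mathcal T=4\det A-2\tr A+2\langle E,P\rangle.
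\]
Write $b=\coth r$. By \eqref{eqn_P}, $2\langle E,P\rangle=-(|P|^2)'-4b|P|^2-2\tr P^3$. Newton's identity gives $\tr P^3=3\det P+\frac12D^3-\frac32D|P|^2$. Expanding $\det A$, we find
\[
\mathcal T=4b^3-6b-(4b^2-2)D-6b|P|^2-(|P|^2)'-2\det P-D^3+3D|P|^2+2bD^2.
\]
Since $J'=-DJ$, it follows that
\[
I=\mathcal R+s^{-3}(s^6q)'+s^3\Av\Big(J\big(2\det P+D^3-2D|P|^2-2bD^2\big)\Big),
\]
where
\[
\mathcal R=4-6\int_0^rs^3\Av J\,dr-(6c-2c^3)\Av J+s(4+2s^2)\Av(JD).
\]
We have $\mathcal R(0)=0$. Differentiating with \eqref{eqn_P}, all terms cancel except
\[
\mathcal R'=s(4+2s^2)\Av\big(J(|P|^2-D^2)\big)\leq s(4+2s^2)q.
\]
If $\det P>0$, the largest eigenvalue of $P$ is positive, so $2\det P\leq\nu_+|P|^2$ in all cases. Finally, $D^2\leq3|P|^2$ and $0\leq D\leq6b$ give $D^3-2D|P|^2-2bD^2\leq0$.
\end{proof}

Let $\kappa=\sup_M|W|/\sqrt3$. By \eqref{ineq_E}, the sectional curvatures lie in $[-1-\kappa,-1+\kappa]$. In the next two lemmas we assume that $\kappa\geq1$. Since $|W|\to0$ at infinity, we can take $p$ to be a maximum point of $|W|$. Set
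\[
\tau=\kappa(c-1),
\]
and let $R$ be the radius at which $\tau=2$. Then $\kappa R^2\leq4<\pi^2$, so $B_R$ has no conjugate points. Note that $c\leq1+\tau$. Put $\delta=1-\theta$. By Lemma \ref{lem_volume} and \eqref{eqn_N}, $1-\Av J\leq\delta$ on $[0,R]$.

\begin{lem}\label{lem_pointwise}
On $B_R$ the hypotheses of Lemma \ref{lem_GB} hold with $\nu_+=2\tau/(3s)$. Moreover,
\begin{align}\label{ineq_delta}
\int_0^R\Big(1-\frac{\tau^2}4\Big)q\,sc\,dr\leq\delta.
\end{align}
\end{lem}
\begin{proof}
Let $z=\tanh\frac r2$, so that $\kappa z=\tau/s$ and $\kappa z^2=\tau/(1+c)$. The function $\nu_+=\frac23\kappa z$ satisfies $\nu_+'+2\nu_+\coth r=\frac\kappa3(3+z^2)\geq\kappa$. By \eqref{eqn_P} it bounds the eigenvalues of $P$ from above.

Next let $\nu=\kappa z\gamma$ with $\gamma=4/(6-\tau)$. For $0\leq\tau\leq2$,
\[
\nu'+2\nu\coth r-\nu^2\geq\kappa\Big(\frac32\gamma+\tau\frac{d\gamma}{d\tau}-\frac\tau2\gamma^2\Big)=\kappa\,\frac{36-10\tau}{(6-\tau)^2}\geq\kappa.
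\]
By Riccati comparison the eigenvalues of $P$ are at least $-\nu$. Hence $D\leq3\nu\leq3\tau/s\leq6\coth r$.

It also follows from \eqref{ineq_E} and \eqref{eqn_P} that $|P|'+(2\coth r-\nu)|P|\leq\sqrt{3/2}\,\kappa$. So $|P|^2\leq\frac32\nu^2$, and
\[
\frac{dN}{d\tau}=\frac{|P|^2c}\kappa\leq\frac{24\tau c}{(1+c)(6-\tau)^2}\leq\frac{24\tau(1+\tau)}{(2+\tau)(6-\tau)^2}\leq\frac{2\tau}{4-\tau^2}.
\]
The last step is the inequality $13\tau^2-24\tau+12\geq0$. Thus $e^{-N}\geq1-\tau^2/4$. By Lemma \ref{lem_volume}, $\delta\geq\Av\int_0^Re^{-N}|P|^2sc\,dr$, and \eqref{ineq_delta} follows from $J\leq1$.
\end{proof}

\begin{lem}\label{lem_mean}
For $0\leq\tau\leq\frac43$, we have $\Av(J|W|^2)\geq3\kappa^2(e^{-36\tau/7}-\delta)$.
\end{lem}
\begin{proof}
We use the Weitzenb\"ock formula and the refined Kato inequality for Einstein $4$-manifolds (see \cite{GuL}), which in our normalization give
\[
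\tfrac12\Delta|W^\pm|^2\geq|\nabla W^\pm|^2-6|W^\pm|^2-\sqrt6\,|W^\pm|^3,\qquad|\nabla W^\pm|^2\geq\tfrac53\big|\nabla|W^\pm|\big|^2.
\]
So $F=(|W|^2+\epsilon^2)^{1/2}$ satisfies $\frac12\Delta F^2\geq\frac53|\nabla F|^2-(6+3\sqrt2\kappa)F^2$. Hence $f=(F/F(p))^{1/3}\leq1$ satisfies $\Delta f\geq-\Lambda f$, where $\Lambda=2+\sqrt2\kappa$.

Let $V=1-\Av(J(1-f))$ and $\mathcal G=\Lambda\int_0^rs^3V\,dr$. Then $V(0)=1$ and $V\geq\Av(Jf)\geq0$. Since $J'\leq0$, the divergence theorem gives
\[
s^3V'\geq s^3\Av(J\partial_rf)=\frac1{2\pi^2}\int_{B_r}\Delta f\geq-\mathcal G.
\]
We compare $V$ with $\varphi=e^{-6\tau/7}$. With $\varepsilon=1/\kappa\in(0,1]$,
\[
\frac{s^{-3}(s^3\varphi')'+\Lambda\varphi}{\kappa\varphi}=\frac{36}{49}\tau(2+\varepsilon\tau)-\frac{24}7(1+\varepsilon\tau)+\sqrt2+2\varepsilon.
\]
The right side is affine in $\varepsilon$. For $\tau\leq\frac43$ it is negative at $\varepsilon=0$ and at $\varepsilon=1$, hence in between. Therefore $Q=-\mathcal G\varphi-s^3V\varphi'$ satisfies $Q'\geq-\varphi'(\mathcal G+s^3V')\geq0$ and $Q(0)=0$. So $(V/\varphi)'\geq Q/(s^3\varphi^2)\geq0$, and $V\geq\varphi$.

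Since $V=\Av(Jf)+(1-\Av J)$, Jensen's inequality gives $\varphi^6\leq V^6\leq\Av(Jf^6)+\delta$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pinch}]
We assume $\kappa\geq1$ and show that $\delta>0.013$. Let $\eta=(1-\tau/2)^4$. Multiply the inequality of Lemma \ref{lem_GB} by $-d\eta/dr\geq0$ and integrate by parts over $[0,R]$. Using $s^2=(1+c)\tau/\kappa$ and $\nu_+s=\frac23\tau$, we get
\begin{align}\label{ineq_main}
\kappa^{-2}\int_0^2\Av(J|W|^2)(1+c)\,\tau\eta\,d\tau\leq\int_0^R\Omega\,q\,sc\,dr,
\end{align}
where
\[
\Omega=\frac{(1+c)^2}c\,\tau^2\eta_{\tau\tau}-(1+c)\Big(2+\frac{2\tau}{3c}\Big)\tau\eta_\tau+2\Big(c+\frac1c\Big)\eta.
\]
For fixed $\tau\leq2$, each term of $\Omega$ is non-decreasing in $c\geq1$. So we may replace $c$ by $1+\tau$, and then bound $c+1/c$ by $2+\tau$. This gives
\begin{align*}
\frac{\Omega}{1-\tau^2/4}&\leq\frac{2-\tau}{1+\tau}\Big[3\tau^2(2+\tau)+\tau(2-\tau)\Big(2+\frac{8\tau}3\Big)+\frac{(2-\tau)^2(1+\tau)}2\Big]\\
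&=\frac{15}2-\frac{2+(\tau-1)^2(5\tau^2+47\tau+19)}{6(1+\tau)}\leq\frac{15}2.
\end{align*}
By \eqref{ineq_delta}, the right side of \eqref{ineq_main} is at most $7.5\,\delta$.

By Lemma \ref{lem_mean} and $1+c\geq2$, the left side is at least
\[
6\int_0^{4/3}e^{-36\tau/7}\tau\eta\,d\tau-6\delta\int_0^2\tau\eta\,d\tau.
\]
The second integral equals $\frac2{15}$. With $\alpha=\frac7{36}$,
\[
\int_0^\infty e^{-\tau/\alpha}\tau(1-\tfrac\tau2)^4d\tau=\alpha^2-4\alpha^3+9\alpha^4-12\alpha^5+\tfrac{15}2\alpha^6>0.0183.
\]
The part over $(\frac43,\infty)$ is less than $10^{-4}$, since $\tau(1-\frac\tau2)^4\leq e^{2\tau}/100$ there. Thus $0.109-0.8\,\delta\leq7.5\,\delta$, and $\delta>0.013$.

Consequently $\theta\geq0.987$ implies $\kappa<1$, and the sectional curvatures lie in $(-2,0)$.
\end{proof}

To apply this we need the Yamabe constant of \eqref{eqn_Berger}. We compute it by combining Obata's identity \cite{Obata} with the evolution of the Yamabe constant under the Ricci flow, which was studied in \cite{CL}.

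\begin{lem}\label{lem_Yamabe}
Every left-invariant metric $h$ on $\SU(2)$ is a Yamabe minimizer, that is, $Y(\Sph^3,[h])=R_h\Vol(h)^{2/3}$.
\end{lem}
\begin{proof}
Let $\mathring{Ric}$ be the trace-free Ricci tensor. The normalized Ricci flow $\partial_th=-2\mathring{Ric}$ preserves left-invariance and converges to a round metric \cite{IJ}. Along it, $S=R_h\Vol(h)^{2/3}$ satisfies $dS/dt=2|\mathring{Ric}|^2\Vol(h)^{2/3}$.

At a given time let $\phi^{-2}h$ be a Yamabe minimizer. Its trace-free Ricci tensor is $Z=\mathring{Ric}+\phi^{-1}(\nabla^2\phi)_0$, and $\mathrm{div}_h(\phi^{-1}Z)=0$ because its scalar curvature is constant. Pairing with $d\phi$ gives $\int\langle Z,Z-\mathring{Ric}\rangle dv_h=0$. Hence $\|Z\|_{L^2}\leq|\mathring{Ric}|\Vol(h)^{1/2}$, where all norms are taken with respect to $h$.

Use the same $\phi$ as a test function at later times. By the first variation of the total scalar curvature and H\"older's inequality, the upper right derivative of $Y$ is at most
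\[
\frac{2\int\phi^{-1}\langle Z,\mathring{Ric}\rangle dv_h}{\|\phi^{-1}\|_{L^3}}\leq2|\mathring{Ric}|\,\|Z\|_{L^2}\Vol(h)^{1/6}\leq\frac{dS}{dt}.
\]
The Yamabe constant is continuous in the metric \cite[Chapter 4]{Besse}. So $Y-S$ is non-increasing and tends to $0$ as $t\to\infty$. Thus $Y\geq S$ at $t=0$, and $Y\leq S$ holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_free}]
By Lemma \ref{lem_Yamabe}, the metric \eqref{eqn_Berger} has
\[
\frac{Y}{Y(\Sph^3)}=\frac{2(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1)-\lambda_1^2-\lambda_2^2-\lambda_3^2}{3(\lambda_1\lambda_2\lambda_3)^{2/3}}.
\]
As a function of $\lambda_1$ this is a positive multiple of $-\lambda_1^{4/3}+2(\lambda_2+\lambda_3)\lambda_1^{1/3}-(\lambda_2-\lambda_3)^2\lambda_1^{-2/3}$, which is concave. By symmetry it is concave in each variable, so its minimum over $[1,\frac65]^3$ is attained at a vertex. Up to scale and order, the vertices are $(\lambda,1,1)$ with $\lambda\in\{\frac56,1,\frac65\}$. There
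\[
\theta^2=\frac{\lambda(4-\lambda)^3}{27}>0.975>(0.987)^2.
\]
By Theorem \ref{thm_pinch} every filling is negatively curved, and by Theorem \ref{thm_Hitchin} it is Hitchin's.
\end{proof}

\end{document}
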